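\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\etal}{\textit{et al.}\ }
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Pretty Good State Transfer in Almost All Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
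No tree on more than three vertices has perfect state transfer relative to the adjacency matrix. We prove that almost every labelled tree has pretty good state transfer. With probability tending to one, a random tree on $n$ vertices has at least $n/(\log n)^{O(1)}$ disjoint pairs of vertices with pretty good state transfer, and the largest distance at which such transfer occurs has order $\log n$. The main ingredient is an unconditional arithmetic result: the eigenvalue support of a typical vertex in a random tree consists of at most polylogarithmically many Galois orbits.
\end{abstract}

\section{Introduction}

The continuous-time quantum walk on a graph with adjacency matrix $A$ is given by $U(t)=e^{-\ii tA}$. Bose \cite{bose} and Christandl \etal \cite{cdel} proposed using it to move a quantum state between two vertices $u$ and $v$. The transfer is \emph{perfect} if $|U(t)_{u,v}|=1$ for some $t$, and \emph{pretty good} if $\sup_t|U(t)_{u,v}|=1$.

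Trees are the connected networks with the fewest couplings. Answering a question of Godsil \cite{godsil}, Coutinho, Juliano and Spier \cite{cjs} proved that $P_2$ and $P_3$ are the only trees with perfect state transfer. Pretty good state transfer has been established in special families of trees, usually under number-theoretic conditions. These include paths (Godsil \etal \cite{gkss}, van Bommel \cite{vb}), double stars (Fan and Godsil \cite{fg}), and certain trees of diameter four (Kirkland and van Bommel \cite{kvb}).

Ackelsberg \etal \cite{corona} asked how pendant subgraphs influence state transfer, and found further examples among coronas. Ballif, Tamon and Tucker \cite{btt} recently continued this study for weighted rooted products. Another approach adds a transcendental potential to the graph (see \cite{kly,ekl}). In all of these results, the graph or its weights are designed so that the relevant eigenvalues can be controlled.

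In this work, we show that for trees no design is needed. \emph{The proportion of labelled trees on $n$ vertices which have pretty good state transfer tends to one.} For each fixed even $d$, almost every tree has at least $n/(\log n)^{O(1)}$ disjoint transferring pairs at distance $d$. Transfer also occurs at distances proportional to $\log n$, and this order is best possible. These statements form Theorem \ref{thm:main}.

Schwenk \cite{schwenk} proved that almost all trees contain any prescribed limb. His theorem underlies the closest earlier results. Godsil \etal \cite{gkmmp} showed that almost all trees have perfect transfer between pair states $\e_a-\e_b$, and Meagher and Monterde \cite{mm} showed that almost all trees have sedentary vertices. Both properties are forced by a single limb. Transfer between vertices is a global property. It depends on the integer relations among all eigenvalues in the support of a vertex, and the size of this support exceeds the eccentricity of the vertex.

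We therefore need arithmetic information about the spectrum of a large random tree. For random tridiagonal matrices, Bary-Soroker, Garzoni and Sodin \cite{bgs} obtained such information by the method of Breuillard and Varj\'u \cite{brv}, assuming the Riemann hypothesis for Dedekind zeta functions. We use no unproved hypothesis. We show that the polynomial whose roots form the support of a typical vertex has only $(\log n)^{O(1)}$ irreducible factors modulo a suitable prime (Theorem \ref{thm:factors}). The proof rests on the fact that the entropy of the Green's function is almost additive over the branches of a tree.

It follows that few primes ramify in the fields generated by small algebraic integers of low degree in the rational span of this support. We then construct many thorny paths whose eigenvalues have degree a power of two, each ramified at a prescribed prime. A random tree contains twin copies of most of them. For at least one of these paths, the eigenvalues lie outside the span, and a Sylow argument gives pretty good state transfer between the twins.

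\section{Preliminaries}

Let $A(G)=\sum_\lambda \lambda E_\lambda$ be the spectral decomposition of a graph $G$. The \emph{eigenvalue support} of a vector $\psi$ is $\supp(\psi)=\{\lambda:E_\lambda\psi\ne0\}$, and we write $\supp(u)$ for $\supp(\e_u)$. Vertices with pretty good state transfer are cospectral, that is, they have the same number of closed walks of each length (see \cite{godsil}).

Let $S$ be a tree with root $o$ and $|S|$ vertices. A \emph{fringe subtree} consists of a vertex and all of its descendants. The \emph{branches} of $S$ are the fringe subtrees at the children of $o$. The \emph{Green's function} of $S$ is
\[
g_S(x)=\e_o^T(xI-A(S))^{-1}\e_o=\sum_\lambda\frac{(E_\lambda)_{o,o}}{x-\lambda}=\sum_{k\ge0}(A(S)^k)_{o,o}\,x^{-k-1}.
\]
In lowest terms, $g_S=N_S/D_S$ with monic $N_S,D_S\in\Z[x]$. The roots of $D_S$ are simple and form $\supp(o)$. Taking a Schur complement gives
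\begin{equation}\label{eq:rec}
g_S=\frac1{x-h_S},\qquad h_S:=\sum_{S'\text{ a branch of }S}g_{S'}.
\end{equation}
The \emph{degree} of a rational function is the larger of the degrees of its reduced numerator and denominator. It is subadditive, and $g_S$ has degree at most $|S|$.

We use the following two theorems.

\begin{thm}[Kronecker; see \cite{lz}, Chapter 3]\label{thm:kron}
Let $\lambda_1,\ldots,\lambda_m$ and $\alpha_1,\ldots,\alpha_m$ be real. Suppose $\sum k_i\alpha_i\in2\pi\Z$ whenever $k_1,\ldots,k_m$ are integers with $\sum k_i\lambda_i=0$. Then for every $\epsilon>0$ there is a real $t$ with $|e^{\ii t\lambda_i}-e^{\ii\alpha_i}|<\epsilon$ for all $i$.
\end{thm}

\begin{thm}[Bourgain and Varj\'u \cite{bv}]\label{thm:bv}
Let $\Sigma\subset\SL_2(\Z)$ be a finite symmetric set generating a Zariski dense subgroup. There is a positive integer $q_0$ such that, for $q$ coprime to $q_0$, the Cayley graphs of $\SL_2(\Z/q\Z)$ with respect to $\Sigma$ are connected and form a family of expanders.
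\end{thm}

\paragraph{Notation}
Logarithms are natural, $n$ is sufficiently large, and $\Lambda=\log n$. The letters $c,C$ denote positive absolute constants which may change from line to line. An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$. We write $H(\cdot)$ and $H(\cdot\mid\cdot)$ for Shannon entropy and conditional entropy.

\section{Random Trees}

Let $T_m$ be chosen uniformly from the $m^{m-1}$ rooted labelled trees on $m$ vertices. Forgetting the root gives a uniform labelled tree. The Galton--Watson tree with Poisson$(1)$ offspring has isomorphism type $S$ with probability $\omega(S)=e^{-|S|}/|\Aut S|$. Put
\[
\nu_0=1,\qquad \nu_m=m^me^{-m}/m!\asymp m^{-1/2}.
\]
The sequence $\nu_m$ decreases and $m\nu_m$ increases. The trees of size $m$ have total $\omega$-measure $\nu_m/m$. Hence a tree $S$ with law $\omega$ satisfies
\begin{equation}\label{eq:trunc}
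\EE\min(|S|,y)\le C\sqrt y\qquad(y\ge1).
\end{equation}

Mark a uniformly random vertex of $T_m$, and call the path between the root and the mark the \emph{spine}. Deleting its edges leaves a sequence of rooted trees $S_1,\ldots,S_R$, which may be listed from either end. This is Joyal's decomposition \cite{joyal}. Given $R$, the sequence is exchangeable. The following facts are standard.

\begin{lem}\label{lem:spine}
\begin{enumerate}[i)]
\item If $B_1,\ldots,B_r$ have total size $s$, where $1\le s\le m$, then
\[
\PP(R\ge r,\ S_i\cong B_i\text{ for }i\le r)=\frac{\nu_{m-s}}{\nu_m}\prod_i\omega(B_i),
\qquad 1\le\frac{\nu_{m-s}}{\nu_m}\le C\sqrt s.
\]
\item For $r,y\ge1$, we have $\PP(R\ge r,\ |S_r|>y)\le Cy^{-1/2}$.
\item If $|B|\le m$, the number $Z_B$ of fringe subtrees of $T_m$ isomorphic to $B$ satisfies $\EE Z_B\ge m\omega(B)$ and $\Var Z_B\le\EE Z_B$.
\end{enumerate}
\end{lem}

\begin{proof}
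There are $m^m$ sequences in all. The first $r$ trees can be labelled in $m!/((m-s)!\prod|\Aut B_i|)$ ways, and there are $(m-s)^{m-s}$ completions. This gives the formula in (i). The upper bound uses $m\le s(m-s+1)$.

By exchangeability, the probability in (ii) is at most
\[
\PP(|S_1|>y)=\sum_{y<s\le m}\frac{\nu_s\nu_{m-s}}{s\nu_m}.
\]
The terms with $s\le m/2$ contribute $O(y^{-1/2})$. The others contribute $O(m^{-1/2})$ and occur only if $y<m$.

For (iii), put $s=|B|$. The same count gives $\EE Z_B=m\omega(B)\nu_{m-s}/\nu_m$. Distinct copies are disjoint. So $Z_B\le1$ if $2s\ge m$, and otherwise
\[
\EE Z_B(Z_B-1)=m(m-2s)\,\omega(B)^2\,\frac{\nu_{m-2s}}{\nu_m}\le m^2\omega(B)^2\le(\EE Z_B)^2.\qedhere
\]
\end{proof}

List the spine from the root and suppose $R\ge r$. Consider the positions $i\le r$ at which $S_i$ is $K_1$ or $K_2$. The \emph{$r$-pattern} records which of the two trees occurs at each of these positions. Let $N_1,N_2$ count the occurrences of $K_1,K_2$. Given $R$, these positions, $N_1$, $N_2$ and the types of all other $S_i$, the pattern is uniform on $\binom{N_1+N_2}{N_1}\ge2^{\min(N_1,N_2)}$ possibilities.

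\begin{lem}\label{lem:pattern}
Given these data, the $r$-pattern is determined by the coefficients of $x^{-1},\ldots,x^{-2r-1}$ in $g_{T_m}$. It is also determined by their residues modulo any prime.
\end{lem}

\begin{proof}
By \eqref{eq:rec}, $g_S-g_{S'}=g_Sg_{S'}(h_S-h_{S'})$. Suppose two patterns first differ at position $i$. The numbers of children of the $i$th spine vertex then differ by one, so the Green's functions of the fringe subtrees there differ by a series with leading term $\pm x^{-3}$. Each step towards the root multiplies the leading term by $x^{-2}$. At the root it is $\pm x^{-2i-1}$.
\end{proof}

Both $\omega(K_1)$ and $\omega(K_2)$ exceed $1/10$. So for $r$ independent trees with law $\omega$, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\PP\big(\min(N_1,N_2)<r/10\big)\le 2e^{-cr}.
\end{equation}

\begin{prop}\label{prop:upper}
With high probability, $T_n$ has no cospectral vertices at distance greater than $C\log n$.
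\end{prop}

\begin{proof}
If $R>2r$, the numbers of closed walks of length at most $2r$ at the mark do not depend on the $r$-pattern. By Lemma \ref{lem:pattern}, at most one pattern makes the root cospectral with the mark. By Lemma \ref{lem:spine}(i) and \eqref{eq:chernoff}, the probability that they are cospectral and $R>2r$ is at most $2^{-r/10}+C\sqrt n\,e^{-cr}$. This is $o(n^{-2})$ when $r$ is a large multiple of $\log n$. Hence the expected number of such pairs tends to zero.
\end{proof}

\section{Eigenvalue Supports}

In this section, we bound the number of irreducible factors of $D_{T_n}$ modulo a prime $p$. Call a rooted tree $S$ \emph{good} if, modulo $p$, the polynomial $D_S$ is square-free and coprime to $N_S$.

Suppose $|S|\le n$. All roots of $D_S$ and $N_S$ lie in $[-n,n]$, so $\operatorname{disc}(D_S)\operatorname{Res}(D_S,N_S)$ is a nonzero integer of absolute value at most $(2n)^{2n^2}$. It has at most $2n^2$ prime factors exceeding $2n$, while there are more than $2n^4$ primes in $(2n,n^5]$. By averaging, we may fix a prime $p\le n^5$ such that
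\begin{equation}\label{eq:good}
\sum_{m\le n}\PP(T_m\text{ is not good})\le1/n.
\end{equation}

Let $\bar g_S\in\F_p(x)$ be the reduction of $g_S$. For $f\in\F_p(x)$, let $\Pol(f)\subset\overline\F_p$ be its set of poles. Put $H_m=H(\bar g_{T_m})$.

Take $r=\lfloor m^{1/3}\rfloor$. By \eqref{eq:trunc}, the total size of $r$ independent trees with law $\omega$ exceeds $m$ with probability $O(r/\sqrt m)$. By \eqref{eq:chernoff} and the lower bound in Lemma \ref{lem:spine}(i), the tree $T_m$ has $R\ge r$ and $\min(N_1,N_2)\ge r/10$ with probability at least $1/2$, for large $m$. Lemma \ref{lem:pattern} now gives
\begin{equation}\label{eq:base}
H_m\ge cm^{1/3}\qquad(m\ge C).
\end{equation}
We will improve this to an almost linear bound.

\subsection{Distribution of Poles}

Entropy at one scale prevents the poles of larger trees from concentrating on any prescribed set.

\begin{lem}\label{lem:poles}
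Let $t\le n/2$ be a positive integer and let $\eta\ge8\Lambda$. Suppose $H_s\ge\eta$ for $t\le s<2t$, and put $M=t(t/\eta)^4\Lambda^5$. If $M\le m\le n$, there is an event $\cE$, depending on $T_m$ and its mark, with the following properties.
\begin{enumerate}[i)]
\item $\PP(\cE)\ge1-\Lambda^{-2}$, and $T_m$ is good on $\cE$.
\item For every finite $X\subset\overline\F_p$,
\[
\EE\big[\,|\Pol(\bar g_{T_m})\cap X|\,\mathbf 1_\cE\big]\le4M+e^{-\eta/4}|X|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
There are at most $4^s$ types of rooted trees of size $s$. In particular $\eta\le2t$, and so $M\ge8t$.

Call a tree $S$ of size $s\in[t,2t)$ \emph{rare} if $\PP(\bar g_{T_s}=\bar g_S)\le e^{-\eta/2}$. If $\beta_s$ is the probability that $T_s$ is rare, then
\[
\eta\le H_s\le\eta/2+\beta_s\log(4^s/\beta_s)\le\eta/2+3t\beta_s+1.
\]
Thus $\beta_s\ge\beta:=\eta/(12t)$. Given that $T_s$ is rare, each value of $\bar g_{T_s}$ has probability at most $e^{-\eta/2}/\beta\le e^{-\eta/4}$.

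A \emph{fork} is a rooted tree with exactly two branches, both rare. Forks have total $\omega$-measure
\[
\frac1{2e}\Big(\sum_{t\le s<2t}\beta_s\nu_s/s\Big)^2\ge c\beta^2/t.
\]
Their sizes lie strictly between $2t$ and $4t$, and distinct fringe forks of a tree are disjoint. A \emph{carrier} is a tree of size in $[4t,8t]$ which has a fringe fork. For $4t\le s\le8t$, the tree $T_s$ has at most four fringe forks, and their expected number is at least $c\beta^2$ by Lemma \ref{lem:spine}(iii). So carriers have total $\omega$-measure $q\ge c\beta^2/\sqrt t$.

Draw independent trees with law $\omega$ until a carrier appears. By Wald's identity, \eqref{eq:trunc} and Markov's inequality, their total size exceeds $M$ with probability at most $C/(q\sqrt M)=O(\Lambda^{-5/2})$. Let $\cE_0$ be the event that the spine sequence of $T_m$, listed from the root, has a first carrier $S_r$ and that $|S_1|+\dots+|S_r|\le M$. Let $\cE$ be the event that $\cE_0$ holds and $T_m$ is good. The lower bound in Lemma \ref{lem:spine}(i), together with \eqref{eq:good}, gives (i).

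We prove (ii) with $\cE_0$ in place of $\cE$. Select the fringe fork of $S_r$ whose root has the least label. Condition on the label sets of its two branches and on everything outside these branches. Replacing the branches by other rare trees on the same label sets does not change the selection. They are therefore independent uniform rare trees. Let $f_1,f_2$ be their reduced Green's functions.

Let $v_1,\ldots,v_k$ be the path from the root of $T_m$ to the root of the fork. Here $v_r$ is the root of $S_r$, and $k>r$. Let $f$ be the reduced Green's function of the fringe subtree at $v_{r+1}$. Let $\hat f$ be that of the fringe subtree at the spine vertex following $v_r$, with $\hat f=0$ if $r=R$. For $i<k$, let $s_i$ be the sum of the reduced Green's functions at those children of $v_i$ which lie neither on the path nor on the spine. Put $s_k=0$ and $\mu_i(z)=1/(x-s_i-z)$. Then
\[
\bar g_{T_m}=\mu_1\circ\dots\circ\mu_r(\hat f+f),\qquad f=\mu_{r+1}\circ\dots\circ\mu_k(f_1+f_2).
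\]
The function
\[
\kappa:=(\mu_1\circ\dots\circ\mu_r)^{-1}(\infty)=x-s_r-\frac1{x-s_{r-1}-\cdots}
\]
is the reciprocal of the reduced Green's function of a tree with at most $M$ vertices. Note that $\hat f$, $\kappa$ and the $s_i$ are fixed by the conditioning.

The functions $s_1,\ldots,s_k,\kappa,f,f_1,f_2$ have at most $3M+4t$ poles altogether. Let $\xi$ be a pole of $\bar g_{T_m}$ which is not among them. Each $\mu_i$ specializes at $\xi$ to a bijection of the projective line. Hence $\hat f$ is finite at $\xi$ and $f(\xi)=\kappa(\xi)-\hat f(\xi)$. This forces $f_1(\xi)+f_2(\xi)=y_\xi$, where $y_\xi$ is fixed by the conditioning.

Let $f_i'$ be an independent copy of $f_i$. The probability of the last equation, with both values finite, is
\[
\sum_{y\in\overline\F_p}\PP(f_1(\xi)=y)\,\PP(f_2(\xi)=y_\xi-y)\le\frac12\sum_{i=1}^2\PP\big(f_i(\xi)=f_i'(\xi)\ne\infty\big).
\]
We have $f_i=f_i'$ with probability at most $e^{-\eta/4}$, and otherwise $f_i-f_i'$ has at most $4t$ zeros. So the sum of the right side over $\xi\in X$ is at most $4t+e^{-\eta/4}|X|$. Since $3M+8t\le4M$, this proves (ii).
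\end{proof}

\subsection{Entropy of the Green's Function}

By \eqref{eq:rec}, the Green's function determines the sum of the Green's functions of the branches. We show that the summands can be recovered from this sum with little extra information. The proof uses the fingerprint and container idea of Kleitman and Winston \cite{kw}.

\begin{lem}\label{lem:unmix}
Let $f,f'$ be random elements of $\F_p(x)$ which vanish at infinity and have degree at most $n$. Let $\cE$ be an event of probability at least $1-\delta$ such that $f$ is independent of $(f',\mathbf 1_\cE)$. Suppose $f'$ has only simple poles on $\cE$, and
\[
\EE\big[\,|\Pol(f')\cap X|\,\mathbf 1_\cE\big]\le M\qquad\text{whenever }|X|\le ne^{\Lambda^3}.
\]
Then
\[
H(f+f')\ge H(f')+(1-\delta-2\Lambda^{-2})H(f)-10(M+1)\Lambda.
\]
\end{lem}

\begin{proof}
For a set $F$ with $\PP(F\subseteq\Pol(f))>0$, define
\[
X(F)=\big\{\xi\in\overline\F_p:\ \PP\big(\xi\in\Pol(f)\mid F\subseteq\Pol(f)\big)\ge e^{-\Lambda^3}\big\}.
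\]
This set is stable under Frobenius and has at most $ne^{\Lambda^3}$ elements.

To each possible value $f_0$ of $f$ we assign a set $F\subseteq\Pol(f_0)$. Start with the empty set, and add a pole of $f_0$ outside $X(F)$ for as long as one exists. Each addition multiplies $\PP(F\subseteq\Pol(f))$ by less than $e^{-\Lambda^3}$, and this probability never falls below $\PP(f=f_0)$. We obtain a set $F$, depending only on $f$, with
\[
F\subseteq\Pol(f)\subseteq X(F),\qquad\EE|F|\le\Lambda^{-3}H(f).
\]

Suppose $\cE$ holds and $f+f'$ is known. Let $f''\in\F_p(x)$ be the sum of the principal parts of $f'$ at the points of $X(F)$. Its degree is $k=|\Pol(f')\cap X(F)|$, and $\EE[k\mathbf 1_\cE]\le M$ by independence. To describe $f$, first specify $k$ and $|F|$. Next specify $f''$, for which there are at most $p^{2k}$ choices. The function $f+f'-f''$ is now known. Its poles include those of $f$, since $f'-f''$ has no pole in $X(F)$. Hence there are at most $(2n)^{|F|}$ choices for $F$. Finally, $f$ is the sum of the principal parts of $f+f'-f''$ at the points of $X(F)$. Therefore
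\begin{align*}
H(f\mid f+f')&\le\log2+\delta H(f)+2\log(n+1)+2M\log p+\EE|F|\log(2n)\\
&\le(\delta+2\Lambda^{-2})H(f)+10(M+1)\Lambda.
\end{align*}
The lemma follows from $H(f+f')=H(f)+H(f')-H(f\mid f+f')$.
\end{proof}

\begin{prop}\label{prop:entropy}
If $\Lambda^{300}\le m\le n$, then $H_m\ge m\Lambda^{-300}$.
\end{prop}

\begin{proof}
By \eqref{eq:base}, Lemma \ref{lem:poles} applies with $t=\lceil\Lambda^{12}\rceil$ and $\eta=8\Lambda^3$. Its bound is then at most $\Lambda^{53}$ for $|X|\le ne^{\Lambda^3}$. Put
\[
b=\lceil\Lambda^{171}\rceil,\qquad Q=\Lambda^{56},\qquad\alpha=1-2/\Lambda,\qquad G_m=H_m/Q-2.
\]
By \eqref{eq:base}, $G_m\ge1$ for $m\ge b$.

Let $f_1,\ldots,f_k$ be the reduced Green's functions of independent uniform rooted trees of sizes $m_1,\ldots,m_k\ge b$, where $1\le k\le\Lambda$ and $\sum m_i\le n$. For $i=2,\ldots,k$, apply Lemma \ref{lem:unmix} to $f=f_i$ and $f'=f_1+\dots+f_{i-1}$. As the event, take the intersection of the events of Lemma \ref{lem:poles} for the first $i-1$ trees. The hypotheses hold with $\delta=1/\Lambda$ and $M=\Lambda^{54}$. So $H(\sum f_i)\ge H_{m_1}+\sum_{i\ge2}(\alpha H_{m_i}-Q)$, which implies
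\begin{equation}\label{eq:add}
H(f_1+\dots+f_k)/Q-2\ \ge\ G_{m_1}+\alpha\sum_{i\ge2}G_{m_i}.
\end{equation}

We define a score $\Phi$ on rooted labelled trees with at least $b$ vertices. If $|S|\le2\Lambda b$, let $\Phi(S)=1$. If $S$ is larger and has more than $\Lambda$ branches, let $\Phi(S)=-2$. Otherwise $S$ has a branch of size at least $b$. List all such branches $B_1,\ldots,B_k$ by decreasing size, breaking ties by least label, and let
\[
\Phi(S)=\Phi(B_1)+\alpha\sum_{i\ge2}\Phi(B_i).
\]

We claim that $G_m\ge\EE\Phi(T_m)$ for $b\le m\le n$. This is clear if $m\le2\Lambda b$. For larger $m$, condition on the root, the label sets of the branches, and the branches of size less than $b$. The remaining branches are independent and uniform. By \eqref{eq:rec}, the entropy $H'$ of $\bar g_{T_m}$ under this conditioning is the entropy of the sum of their reduced Green's functions. By \eqref{eq:add} and induction, $H'/Q-2$ is at least the conditional expectation of $\Phi(T_m)$. When there are more than $\Lambda$ branches, this inequality only says $H'\ge0$. Since $H_m\ge\EE H'$, the claim follows.

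The number of children of a given vertex of $T_m$ is binomial with parameters $m-1$ and $1/m$. So with probability at least $1-n^{-2}$, no vertex has more than $\Lambda$ children. Suppose this holds. Consider the maximal fringe subtrees of size at most $2\Lambda b$. Each of them with at least $b$ vertices contributes at least $\alpha^{\log_2n}\ge c$ to the score, because a step into a branch other than $B_1$ at least halves the size. Together they contain all fringe subtrees of size exactly $b$, and each contains at most $2\Lambda$ of these. We always have $|\Phi(T_m)|\le2n$, so Lemma \ref{lem:spine}(iii) gives
\[
\EE\Phi(T_m)\ge cm\Lambda^{-1}b^{-3/2}-1.
\]
Since $H_m\ge G_m+2$, the proposition follows.
\end{proof}

\subsection{Factors and Ramified Primes}

\begin{thm}\label{thm:factors}
With high probability, $D_{T_n}$ is square-free modulo $p$ and has at most $\Lambda^{1508}$ irreducible factors modulo $p$. In particular, the eigenvalue support of the root consists of at most $\Lambda^{1508}$ Galois orbits.
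\end{thm}

\begin{proof}
By \eqref{eq:good}, we may restrict attention to good trees. Let $k\le n$ be a power of two. We count the factors whose degree lies in $[k,2k)$. Their roots belong to the set $X$ of elements of $\overline\F_p$ of degree less than $2k$, and $|X|\le p^{2k}\le e^{10k\Lambda}$. Put $\eta=40k\Lambda$ and $t=\lceil\eta\Lambda^{300}\rceil$, so that
\[
M=t(t/\eta)^4\Lambda^5=O(k\Lambda^{1506}).
\]
If $M>n$, there are at most $n/k<M/k$ such factors. If $M\le n$, then Proposition \ref{prop:entropy} shows that Lemma \ref{lem:poles} applies. Each factor accounts for at least $k$ poles in $X$. So, after discarding an event of probability at most $\Lambda^{-2}$, the expected number of these factors is at most $(4M+1)/k$.

There are $O(\Lambda)$ values of $k$. The discarded events have total probability $O(1/\Lambda)$, and the expectations add up to $O(\Lambda^{1507})$. Markov's inequality finishes the proof.
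\end{proof}

\begin{cor}\label{cor:primes}
Let $W$ be the rational span of the eigenvalue support of the root of $T_n$. Let $\Theta$ be the set of algebraic integers in $W$ which have degree at most $\Lambda$ and all conjugates in $[-4,4]$. With high probability, at most $3\Lambda^{1512}$ primes ramify in one or more of the fields $\Q(\theta)$, $\theta\in\Theta$.
\end{cor}

\begin{proof}
Assume the conclusion of Theorem \ref{thm:factors}. By Dedekind's theorem, the Galois group of $D_{T_n}$ has an element $\sigma$ with at most $N=\Lambda^{1508}$ cycles on the roots. The space $W$ is a quotient of the rational permutation module on these roots. So the fixed space of $\sigma^k$ in $W$ has dimension at most $kN$.

Every $\theta\in\Theta$ is fixed by $\sigma^k$ for some $1\le k\le\Lambda$. Hence the span of $\Theta$ has a basis $\theta_1,\ldots,\theta_r\in\Theta$ with $r\le\Lambda^2N$. A prime which ramifies in $\Q(\theta)\subseteq\Q(\theta_1,\ldots,\theta_r)$ ramifies in some $\Q(\theta_i)$. It therefore divides the discriminant of the minimal polynomial of $\theta_i$. This discriminant is at most $8^{\Lambda^2}$, so it has at most $3\Lambda^2$ prime factors.
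\end{proof}

\section{Pretty Good State Transfer}

The following criterion requires no knowledge of the relations within $W$. It takes the place of the field trace argument of Kempton, Lippner and Yau \cite{kly}.

\begin{lem}\label{lem:sylow}
Let $W$ be a finite-dimensional rational space of algebraic numbers which is closed under Galois conjugation. Let $\phi\in\Q[x]$ be irreducible, of degree a power of two, with real roots which do not lie in $W$. Suppose $u$ and $v$ are vertices of a graph such that $\supp(\e_u+\e_v)\subseteq W$ and $\supp(\e_u-\e_v)$ consists of roots of $\phi$. Then there is pretty good state transfer between $u$ and $v$.
\end{lem}

\begin{proof}
We show that if an integer combination $\sum k_\theta\theta$ of the roots of $\phi$ lies in $W$, then $\sum k_\theta$ is even. Take a finite Galois extension of $\Q$ containing $W$ and these roots, and let $P$ be a Sylow $2$-subgroup of its Galois group. The roots form an orbit whose size is a power of two, so $P$ is transitive on them. Fix a root $\theta_0$. Then $\sum k_\theta\theta=a\theta_0$, for some $a\in\Z[P]$ with coefficient sum $\sum k_\theta$.

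Suppose this sum is odd. The augmentation ideal of $\F_2[P]$ is nilpotent, so $a$ is a unit modulo $2$. Thus multiplication by $a$ has odd determinant, and $a$ is invertible in $\Q[P]$. This gives $\theta_0=a^{-1}(a\theta_0)\in W$, a contradiction.

By Theorem \ref{thm:kron}, there is a sequence of times along which $e^{-\ii t\lambda}$ tends to $1$ on $\supp(\e_u+\e_v)$ and to $-1$ on the roots of $\phi$. Along this sequence, $U(t)\e_u$ tends to $\frac12(\e_u+\e_v)-\frac12(\e_u-\e_v)=\e_v$.
\end{proof}

\subsection{Thorny Paths}

We construct small trees whose eigenvalues are ramified at a prescribed prime. The use of expansion to prescribe a continuant modulo an integer is familiar from work on Zaremba's conjecture (see Bourgain and Kontorovich \cite{bk}).

\begin{prop}\label{prop:limb}
There is an absolute constant $C_0$ with the following property. Let $\ell\ge C_0$ be a prime, let $d\ge2$ be even, and let $j\ge\max(d,C_0\log\ell)$ be a power of two. Then there are a tree $L$ with root $o$, a vertex $y$ of $L$, and a monic irreducible $\phi\in\Z[x]$ of degree $2j$ such that:
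\begin{enumerate}[i)]
\item $L$ has at most $8j$ vertices and maximum degree at most $8$;
\item $y$ is at distance $d/2-1$ from $o$, and $\e_y\in\R[A(L)]\e_o$;
\item $\phi(A(L))\e_o=0$;
\item each root $\theta$ of $\phi$ lies in $[-4,4]$, and $\ell$ ramifies in $\Q(\theta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a_1=1$ and $a_j=3$, and let $a_2,\ldots,a_{j-1}\in\{4,8\}$ be chosen below. Form $L$ from a path $y_1,\ldots,y_{2j-1}$ by attaching leaves to $y_{2i-1}$ until its degree is $a_i$. This tree satisfies (i). The vertices $y_{2i-1}$ form one colour class. On this class, $A(L)^2$ acts as the tridiagonal matrix $Y$ with diagonal $a_1,\ldots,a_j$ and off-diagonal entries $1$. Put
\[
\chi(z)=\det(zI-Y),\qquad\phi(x)=\chi(x^2).
\]
The eigenvalues of $Y$ lie in $[0,10]$, so the roots of $\phi$ lie in $[-4,4]$.

Modulo $4$, the diagonal of $Y$ is $(1,0,\ldots,0,-1)$. Let $U_k$ be the characteristic polynomial of the path $P_k$. Expanding in the two corner entries gives
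\[
\chi\equiv\tau_j:=U_j-U_{j-2}\pmod4.
\]
Here $\tau_k$ is the Chebyshev polynomial with $\tau_k(z+z^{-1})=z^k+z^{-k}$. From $\tau_2=z^2-2$ and $\tau_{2k}=\tau_k^2-2$ we get $\tau_j\equiv z^j\pmod2$ and $\tau_j(0)=\pm2$. So $\chi$ and $\phi$ are Eisenstein at $2$, and both are irreducible.

The space $\R[A(L)]\e_{y_1}$ is annihilated by $\phi(A(L))$. It contains every $\e_{y_{2i-1}}$, because $Y$ is tridiagonal with nonzero off-diagonal entries. It is also generated by $\e_{y_2}=A(L)\e_{y_1}$, because $\phi(0)\ne0$. Take $(o,y)=(y_1,y_{d/2})$ if $d/2$ is odd, and $(o,y)=(y_2,y_{d/2+1})$ if $d/2$ is even. This gives (ii) and (iii).

It remains to choose the $a_i$. The determinant of $Y$ is the upper left entry of $\Gamma(a_1)\cdots\Gamma(a_j)$, where
\[
\Gamma(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix}.
\]
Let $\mathcal A=\{\Gamma(a)\Gamma(a'):a,a'\in\{4,8\}\}$. The symmetric set $\mathcal A\mathcal A^{-1}$ contains $\left(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\right)$ and its conjugate by $\Gamma(4)$. These unipotent matrices fix different lines, so they generate a Zariski dense subgroup.

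Let $P$ be the operator which averages over $\mathcal A$, acting on functions of sum zero on $\SL_2(\Z/\ell^2\Z)$. Then $PP^*$ is positive semidefinite, and is an average over $\mathcal A\mathcal A^{-1}$ with weights at least $1/16$. For $\ell>q_0$, Theorem \ref{thm:bv} gives $\|P\|\le1-c$. The group has fewer than $\ell^6$ elements. So if $C_0$ is large enough, every element is a product of exactly $(j-2)/2$ members of $\mathcal A$.

We may therefore arrange that $\Gamma(a_1)\cdots\Gamma(a_j)\equiv\Gamma(\ell)\pmod{\ell^2}$. Then $\ell$ divides $\det Y$ exactly once. As $\det Y$ is the norm of $\theta^2$ from $\Q(\theta^2)$, the element $\theta^2$ has valuation one at some prime of this field above $\ell$. That prime ramifies in $\Q(\theta)$.
\end{proof}

\subsection{Twin Limbs}

Let $L,o,y,\phi$ be as in Proposition \ref{prop:limb}, and let $\mathbf k=(k_1,\ldots,k_r)$ be nonnegative integers, with $r\ge1$. We define a rooted tree $B(L,\mathbf k)$ as follows. Take a path $w_0,\ldots,w_r$ rooted at $w_r$, attach two copies of $L$ as branches at $w_0$, and attach $k_i$ leaves to $w_i$. The two copies $u,v$ of $y$ are at distance $d$.

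Suppose this tree occurs as a fringe subtree of a tree $T$ with root $\rho$. On the vectors negated by interchanging the twin copies of $L$, the matrix $A(T)$ acts as $A(L)$. Hence
\begin{equation}\label{eq:minus}
\supp(\e_u-\e_v)\ \text{consists of roots of}\ \phi.
\end{equation}

Extend the path to $w_0,\ldots,w_q=\rho$. Let $S_i$ be the tree rooted at $w_i$ which remains after deleting the edges of this path, and put $h_i=h_{S_i}$. Let $g_i$ be the Green's function of the fringe subtree at $w_i$. Then
\begin{equation}\label{eq:chain}
g_i=1/(x-h_i-g_{i-1})\qquad(1\le i\le q).
\end{equation}
We say this copy of $B(L,\mathbf k)$ is \emph{blocked at $i$} if there is a real $\lambda\ne0$ at which $h_1,\ldots,h_{i-1}$ are finite while $h_i$ and $g_{i-1}$ both have poles. The copy is \emph{clear} if it is not blocked at any $i\in\{1,\ldots,q\}$.

\begin{lem}\label{lem:clear}
For a clear copy, $\supp(\e_u+\e_v)\subseteq\supp(\rho)\cup\{0\}$.
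\end{lem}

\begin{proof}
Suppose $\lambda\ne0$ and $\psi=E_\lambda(\e_u+\e_v)\ne0$. This eigenvector agrees on the twins, and $\psi(u)\ne0$. Set $\psi(w_{q+1})=0$.

If $S$ is a fringe subtree whose root $z$ has parent $w$, then $(\lambda I-A(S))\psi|_S=\psi(w)\e_z$. Applying the eigenprojectors of $S$, we find
\begin{equation}\label{eq:local}
\psi(z)=g_S(\lambda)\psi(w)\ \text{ if $g_S(\lambda)$ is finite},\qquad\psi(w)=0\ \text{ otherwise}.
\end{equation}

Suppose $\psi(w_0)=\psi(w_1)=0$. The eigenvalue equation at $w_0$ gives $\psi(o)=0$. So $\psi|_L$ is an eigenvector of $L$ orthogonal to $\R[A(L)]\e_o$, which contradicts $\psi(u)\ne0$. Thus the pair $(\psi(w_0),\psi(w_1))$ is nonzero.

If $h_i(\lambda)$ is finite, then so is each of its summands, since all residues are positive. In this case \eqref{eq:local} gives
\[
(\lambda-h_i(\lambda))\psi(w_i)=\psi(w_{i-1})+\psi(w_{i+1}).
\]
So if $(\psi(w_{i-1}),\psi(w_i))$ is nonzero, then so is the next pair.

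Suppose some $h_i$ with $i\ge1$ has a pole at $\lambda$, and take the first one. Then $\psi(w_i)=0$ by \eqref{eq:local}, and hence $\psi(w_{i-1})\ne0$. By \eqref{eq:local} again, $g_{i-1}$ has a pole at $\lambda$, and the copy is blocked. So there is no such $i$. The last pair $(\psi(\rho),0)$ is therefore nonzero, and $\lambda\in\supp(\rho)$.
\end{proof}

\begin{lem}\label{lem:blocked}
For each $\delta>0$ there is an $r$ with the following property. For every $L$ there is $\mathbf k=(k_1,\ldots,k_r)$ with $\sum k_i\le r$ such that, for $B=B(L,\mathbf k)$ and $n>|B|$, the expected number of blocked fringe copies of $B$ in $T_n$ is at most $\delta\,\EE Z_B$.
\end{lem}

\begin{proof}
The ratio of the two expectations is the probability that $B$ is blocked when it is attached as a branch at the mark of $T_{n-|B|}$. In this model, $S_{r+1},S_{r+2},\ldots$ is the spine sequence listed from the mark. Blocking cannot occur at $i\le r$, since $h_i=k_i/x$ there.

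By Lemma \ref{lem:spine}(ii), the probability that $|S_i|>i^4$ for some $i>r$ is $O(1/r)$. Let $P_i(\mathbf k)$ be the probability that $|S_i|\le i^4$ and blocking occurs at $i$, when $S_{r+1},S_{r+2},\ldots$ are instead independent with law $\omega$. By Lemma \ref{lem:spine}(i), the ratio is at most
\begin{equation}\label{eq:ratio}
C/r+C\sum_{i>r}i^{5/2}P_i(\mathbf k).
\end{equation}

Choose $k_1,\ldots,k_r$ independently from the Poisson distribution with mean $1/e$. Under $\omega$, the number of one-vertex branches has this same distribution and is independent of the other branches. So for all $l\ge1$ we may write $h_l=k_l/x+h_l'$, where the $k_l$ are independent Poisson variables which are independent of the $h_l'$.

The probability that $|S_i|\le i^4$ and some vertex of $S_i$ has more than $\sqrt i$ children is at most $i^4/\lfloor\sqrt i\rfloor!$. Fix any other $S_i$ of size at most $i^4$, and fix $h_1',\ldots,h_{i-1}'$. The function $h_i$ has at most $i^4$ poles $\lambda$. They satisfy $\lambda^2\le8\sqrt i$, since a tree of maximum degree $\Delta$ has spectral radius at most $2\sqrt\Delta$.

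Take such a pole $\lambda\ne0$ at which $h_1',\ldots,h_{i-1}'$ are finite. By \eqref{eq:chain} and Lemma \ref{lem:aux}, the probability that $g_{i-1}(\lambda)=\infty$ is at most $e^{-c\sqrt i}$. Hence $\EE P_i(\mathbf k)\le Ci^4e^{-c\sqrt i}$, uniformly in $L$. So the mean of \eqref{eq:ratio} is at most $\delta/2$ when $r$ is large. By Markov's inequality, $\sum_{i\le r}k_i\le r$ with probability at least $1/2$. Therefore a suitable $\mathbf k$ exists.
\end{proof}

\subsection{Almost All Trees}

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$, with $cC\le1/2$, such that the following hold for a uniformly random labelled tree on $n$ vertices.
\begin{enumerate}[i)]
\item Let $d=d(n)$ be even, with $2\le d\le c\log n$. With high probability, there are at least
\[
\frac{n}{e^{Cd}(\log n)^C}
\]
disjoint pairs of vertices at distance $d$ with pretty good state transfer.
\item With high probability, there is no pretty good state transfer at distance greater than $C\log n$.
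\end{enumerate}
In particular, almost every labelled tree has pretty good state transfer.
\end{thm}

\begin{proof}
Part (ii) follows from Proposition \ref{prop:upper}.

For (i), fix $\delta>0$. Let $\mathcal P$ be the set of primes in $[C_0,\Lambda^{1600}]$, so that $|\mathcal P|\ge\Lambda^{1599}$. Let $j$ be the least power of two with $j\ge\max(d,1600\,C_0\log\Lambda)$. For each $\ell\in\mathcal P$, take $L_\ell$ and $\phi_\ell$ from Proposition \ref{prop:limb}, and take $B_\ell=B(L_\ell,\mathbf k)$ from Lemma \ref{lem:blocked}. Let $Z_\ell$ count the fringe copies of $B_\ell$ in $T_n$.

For any rooted tree $B$ we have $\omega(B)\ge\prod_z e^{-1}/n_z!$, where $n_z$ is the number of children of $z$. So Lemma \ref{lem:spine}(iii) gives
\begin{equation}\label{eq:count}
\EE Z_\ell\ge c_\delta\,ne^{-C_1j},
\end{equation}
where $C_1$ is absolute and $c_\delta>0$ depends only on $\delta$. Choose $c$ small enough that $2j\le\Lambda$ and that the right side of \eqref{eq:count} tends to infinity.

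Call $\ell$ \emph{successful} if $T_n$ has at least $\EE Z_\ell/4$ clear copies of $B_\ell$. By Chebyshev's inequality, $Z_\ell<\EE Z_\ell/2$ with probability at most $4/\EE Z_\ell$. By Markov's inequality, more than $\EE Z_\ell/4$ copies are blocked with probability at most $4\delta$. So for large $n$, each prime fails with probability at most $5\delta$. Hence, with probability at least $1-10\delta$, at least half of the primes in $\mathcal P$ are successful.

Suppose this event and the conclusion of Corollary \ref{cor:primes} both hold. Since $|\mathcal P|/2>3\Lambda^{1512}$, some successful $\ell$ ramifies in none of the fields $\Q(\theta)$ with $\theta\in\Theta$. The roots of $\phi_\ell$ are algebraic integers of degree $2j\le\Lambda$ which lie in $[-4,4]$, and $\ell$ ramifies in the field generated by each of them. So these roots are not in $W$.

For every clear copy of $B_\ell$, Lemma \ref{lem:clear} gives $\supp(\e_u+\e_v)\subseteq W$. By \eqref{eq:minus} and Lemma \ref{lem:sylow}, there is pretty good state transfer between $u$ and $v$. Distinct copies are disjoint. Since $j=O(d+\log\Lambda)$, the bound \eqref{eq:count} gives the stated number of pairs for large $n$, with $C$ independent of $\delta$.

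This conclusion has probability at least $1-10\delta-o(1)$, and $\delta$ is arbitrary. Finally, we decrease $c$ so that $cC\le1/2$.
\end{proof}

\begin{rem}
For fixed $d$, the number of pairs in Theorem \ref{thm:main} is optimal up to a power of $\log n$. We have not tried to optimize the exponents. The proof gives no bound on the transfer time, and it does not decide whether a positive proportion of the vertices take part in pretty good state transfer.
\end{rem}

\appendix
\section{Auxiliary Lemma}

The following estimate was used in Lemma \ref{lem:blocked}. Its proof is a quantitative form of the usual ping-pong argument for non-amenability.

\begin{lem}\label{lem:aux}
Let $\lambda\ne0$ and $a_1,\ldots,a_r$ be real, and let $z_0\in\R\cup\{\infty\}$. Let $k_1,\ldots,k_r$ be independent Poisson variables with mean $1/e$, and define
\[
z_l=\frac1{a_l-k_l/\lambda-z_{l-1}}
\]
on the projective line. Then
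\[
\PP(z_r=\infty)\le\exp\Big(-\frac{c\lfloor r/2\rfloor}{1+\lambda^2}\Big).
\]
\end{lem}

\begin{proof}
We work with square-summable functions on $\R\cup\{\infty\}$, relative to counting measure. Let $V$ and $V_l$ be the unitary operators induced by the bijections $z\mapsto z+1/\lambda$ and $z\mapsto1/(a_l-z)$. Put $p_k=\PP(k_1=k)$ and $P=\sum_kp_kV^k$. The mass function of $z_r$ is $V_rP\cdots V_1P\mathbf 1_{\{z_0\}}$. So it suffices to show that $\|PV_lP\|\le1-c/(1+\lambda^2)$.

For every vector $f$,
\[
\|f\|^2-\|Pf\|^2=\sum_{k<k'}p_kp_{k'}\|V^kf-V^{k'}f\|^2\ge p_0p_1\|Vf-f\|^2.
\]
Suppose $f_0$ is a unit vector with $\|PV_lPf_0\|\ge1-\epsilon^2$, where $0<\epsilon<1$, and put $f=Pf_0$. Then $1-\epsilon^2\le\|f\|\le1$. The displayed inequality shows that $V$ moves both $f_0$ and $V_lf$ by $O(\epsilon)$. Since $P$ is a contraction commuting with $V$, the same is true of $f$.

Let $m=\lfloor2|\lambda|\rfloor+1$. A closed interval $I$ of length two and its translates by $\pm m/\lambda$ are pairwise disjoint. So a vector of norm at most one which $V$ moves by $O(\epsilon)$ has squared norm at most $1/3+O(m\epsilon)$ on $I$. Apply this to $f$ on $[a_l-1,a_l+1]$ and to $V_lf$ on $[-1,1]$. The map $z\mapsto1/(a_l-z)$ sends the complement of the first interval into the second. Therefore
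\[
(1-\epsilon^2)^2\le\|f\|^2\le2/3+O(m\epsilon).
\]
This forces $\epsilon\ge c/m$, which gives the required bound on $\|PV_lP\|$.
\end{proof}

\end{document}
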